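\documentclass{llncs}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\patrascu}{P\v{a}tra\c{s}cu}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{A Short Proof of the Lower Bound on Random Access to
Grammar-Compressed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider data structures that store a binary string of length $L$, given by
a grammar of size $n$, and return any requested character. Chen, Verbin and Yu
proved that with $\poly(n)$ cells of $\log L$ bits, a query may need
$n^{1/2-\eps}$ probes and, in terms of the length, $(\log L)^{1-\eps}$ probes,
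even if 2-sided error is allowed. Their proof, and its recent extension by
Duyster and Kociumaka, depend on the randomized communication lower bound for
lopsided set disjointness.

We give a proof that depends on no earlier lower bound. It replaces
disjointness by parity, and its only combinatorial step is to count the ways of
splitting $2k$ objects into pairs. The resulting bounds are slightly stronger:
$\Omega(n/(w+\log S))$ probes for $S$ cells of $w$ bits, and
$\Omega(\sqrt n/\log n)$ probes when $w=\log L$ and $S=\poly(n)$. A short
additional argument recovers the $\Omega(\log n/\log\log n)$ bound for
$L=n^{1+\eps}$ and space $n\polylog n$.
\end{abstract}

\section{Introduction}

A grammar with $n$ rules can describe a string whose length $L$ is exponential
in $n$. Bille et al.~\cite{bille} showed that $O(n)$ words of memory are
nevertheless enough to retrieve any character in time $O(\log L)$. How much
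faster could a query be?

Chen, Verbin and Yu~\cite{cvy} showed that little improvement is possible.
Their main theorem~\cite[Theorem~4]{cvy} concerns randomized data structures
with $S$ cells of $w=\omega(\log S)$ bits and query time $t$. It says that for
every small constant $\eps>0$, and for a suitable relation between $n$ and $L$,
\begin{equation}\label{eq:cvy}
 t\ \ge\ \frac{n}{w^{(1+\eps)/(1-\eps)}}
 \qquad\text{and}\qquad
 t\ \ge\ \frac{\log L}{\log S\cdot w^{\eps/(1-\eps)}}\ .
\end{equation}
For $w=\log L$ and $S=\poly(n)$ it gives $t\ge n^{1/2-\delta}$ and
$t\ge(\log L)^{1-\delta}$, where $\delta>0$ is an arbitrarily small constant.

Their proof writes the answers to all queries of a lopsided set disjointness
(LSD) instance as one compressible string. This reduction is short, and the
difficulty lies in the information-theoretic lower bound for randomized LSD due
to \patrascu~\cite{patrascu}. Easier proofs are known for deterministic
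protocols~\cite{mnsw} and for large universes~\cite{aip}, but \eqref{eq:cvy}
allows errors and also uses small universes. Duyster and Kociumaka~\cite{dk}
recently extended the reduction to almost all parameter ranges. For randomized
data structures they too rely on \patrascu's theorem.

In this paper we avoid LSD by changing the string. A character of the string
in~\cite{cvy} is an AND of input bits, one for each digit of its position. We
take the XOR instead. The grammar is just as small, but now the uniform
distribution is hard, for the following reason. Once we fix $t$ cells and their
contents, the queries that read those cells return a fixed pattern of answers.
A moment computation shows that a fixed pattern is very unlikely to be
correlated with the string. Summing over the cells and their contents finishes
the proof.

The ingredients are familiar. The digit-by-digit grammar is from~\cite{cvy},
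and so is the device of keeping a negated copy of each symbol, which appears
there in a reduction from range counting. Our strings are finite generalized
Morse sequences~\cite{keane}. The moment computation is the classical one
behind the inequalities of Khintchine and Bonami~\cite{bonami}. Moment bounds
for parities have been used in a similar way for extractors~\cite{raz} and for
random access codes~\cite{brw}. Grouping queries by the cells they read is
standard~\cite{mnsw,wy}, and our use of it is an instance of the discrepancy
method. The closest cell-probe argument we know is that of Natarajan
Ramamoorthy and Rashtchian~\cite{nr}, who combine discrepancy with cell
sampling for the vector-matrix-vector problem. Our contribution is to observe
that parity strings are hard for grammar random access, and that these
elementary tools suffice to prove it.

Section~\ref{sec:main} contains the whole proof of the main theorem.
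Section~\ref{sec:less} derives from the same inequality the second lower bound
of~\cite{cvy}, for strings of polynomial length, together with the binary case
of the randomized trade-off of~\cite{dk}.

\section{Preliminaries}

We write $[m]$ for $\{1,\ldots,m\}$ and $\log$ for $\log_2$. Our binary
alphabet is $\{+1,-1\}$. For real vectors $f,g$ with the same index set, their
\emph{correlation} is $\ip fg=\E_x\, f[x]g[x]$, where $x$ is a uniformly random
index.

A \emph{grammar} is a list of rules, each defining a new symbol either as one
character or as the concatenation of two earlier symbols. Its size is the
number of rules. It derives the expansion of a designated start symbol.

\begin{definition}[Grammar Random Access]
The parameters are $n$ and $L$. The input is a grammar of size at most $n$
deriving a string $s\in\{\pm1\}^L$. A query is a position $x$, and its answer
is $s[x]$.
\end{definition}

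We work in the cell-probe model~\cite{yao}. A data structure maps its input, in
an arbitrary way, to a memory of $S\ge2$ cells of $w$ bits. The query algorithm
adaptively reads at most $t\le S$ cells and outputs $+1$ or $-1$. By adding
dummy probes we may assume that it always reads exactly $t$ distinct cells. In
a \emph{2-sided-error} data structure, the preprocessing and the query
algorithm share a random string at no cost, and on each input each query is
answered correctly with probability at least $2/3$. For grammar random access
this forces $t\ge1$, since $s$ and $-s$ have grammars of the same size.

The following problem takes the place of blocked LSD.

\begin{definition}[Blocked Parity, $BP_{B,N}$]
Let $B\ge2$ and $N\ge1$ be integers. The input is a table
$y\in\{\pm1\}^{N\times B}$. A query $x\in[B]^N$ picks one entry from each row,
and its answer is
\[ s_y[x]=y_{1,x_1}\,y_{2,x_2}\cdots y_{N,x_N}\ . \]
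\end{definition}

Expectations over $y$ always refer to the uniform distribution.

\section{Lower Bound for Grammar Random Access}\label{sec:main}

Section~\ref{sec:red} shows that the answers to Blocked Parity form a
compressible string. Section~\ref{sec:bp} shows that a few probes cannot
predict them, and Section~\ref{sec:together} chooses the parameters.

\subsection{Reduction from Blocked Parity}\label{sec:red}

We view $s_y$ as a string of length $B^N$, placing $s_y[x]$ at position
$1+\sum_i(x_i-1)B^{i-1}$.

\begin{lemma}[Reduction from $BP_{B,N}$]\label{lem:grammar}
For every table $y$, the string $s_y$ has a grammar of size
$2+2N(B-1)\le 2BN$.
\end{lemma}

\begin{proof}
For $\sigma\in\{\pm1\}$ let $g_0(\sigma)$ be the character $\sigma$, and for
$i\in[N]$ let
\[ g_i(\sigma)\ \to\ g_{i-1}(\sigma y_{i,1})\ g_{i-1}(\sigma y_{i,2})\ \cdots\
   g_{i-1}(\sigma y_{i,B})\ . \]
Each of these $2N$ concatenations takes $B-1$ rules. By induction on $i$, the
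character of $g_i(\sigma)$ at $(x_1,\ldots,x_i)$ is
$\sigma\,y_{1,x_1}\cdots y_{i,x_i}$. Hence $g_N(+1)$ derives $s_y$.
\end{proof}

\begin{example}
Let $B=3$ and $N=2$, and let the rows of $y$ be $(+,-,+)$ and $(-,+,+)$. Then
$g_1(+1)$ derives ${+}{-}{+}$, $g_1(-1)$ derives ${-}{+}{-}$, and $s_y$ is
${-}{+}{-}\ \ {+}{-}{+}\ \ {+}{-}{+}$.
\end{example}

\subsection{Lower Bound for Blocked Parity}\label{sec:bp}

\begin{theorem}\label{thm:bp}
Consider a deterministic data structure for $BP_{B,N}$, whose answers need not
be correct. Let $a_y[x]$ be its answer to query $x$ on input $y$. For every
integer $k\ge1$,
\[ \E_y\,|\ip{a_y}{s_y}|\ \le\ \binom St\,2^{tw/(2k)}\,(k/B)^{N/2}\ . \]
\end{theorem}

We first treat answers that do not depend on $y$.

\begin{lemma}\label{lem:moment}
For every $f\colon[B]^N\to[-1,1]$ and every integer $k\ge1$, we have
$\E_y\,\ip f{s_y}^{2k}\le(k/B)^{kN}$.
\end{lemma}

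\begin{proof}
Let $x^1,\ldots,x^{2k}$ be independent uniform queries. Since the rows of $y$
are independent,
\[ \E_y\,\ip f{s_y}^{2k}
 =\E_{x^1,\ldots,x^{2k}}\Bigg[\prod_{j=1}^{2k}f[x^j]\ \cdot\
   \prod_{i=1}^N\bigg(\E_y\prod_{j=1}^{2k}y_{i,x_i^j}\bigg)\Bigg]\ . \]
The $i$-th inner expectation is $1$ if $x_i^1,\ldots,x_i^{2k}$ can be split
into $k$ pairs of equal values. Otherwise some value occurs an odd number of
times, and the expectation is $0$. There are $1\cdot3\cdots(2k-1)\le k^k$ ways
to split $2k$ indices into pairs (by the AM--GM inequality), and each of them
pairs equal values with probability $B^{-k}$. So the $i$-th inner expectation
is $1$ with probability at most $(k/B)^k$. These $N$ events are independent,
and $|f|\le1$.
\end{proof}

\begin{proof}[Lemma~\ref{lem:moment} $\Rightarrow$ Theorem~\ref{thm:bp}]
Let $T$ be a set of $t$ cells and let $c$ be one of its $2^{tw}$ possible
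contents. Define $f_{T,c}[x]$ by running query $x$ and answering its probes
from $c$. If it asks for a cell outside $T$, set $f_{T,c}[x]=0$, and otherwise
let $f_{T,c}[x]$ be its output. The vector $f_{T,c}$ does not depend on $y$.

Let $c(y,T)$ be the actual contents of $T$ on input $y$. On this input each
query reads exactly $t$ cells, so it stays inside exactly one set $T$. Thus
$a_y=\sum_T f_{T,c(y,T)}$, and
\[ \E_y\,|\ip{a_y}{s_y}|
 \ \le\ \sum_T\E_y\max_c|\ip{f_{T,c}}{s_y}|
 \ \le\ \sum_T\Big(\sum_c\E_y\,\ip{f_{T,c}}{s_y}^{2k}\Big)^{\frac1{2k}}
 \ \le\ \binom St\Big(2^{tw}(k/B)^{kN}\Big)^{\frac1{2k}}. \]
The second step uses $\E Z\le(\E Z^{2k})^{1/(2k)}$ and then bounds the maximum
by a sum. The third step is Lemma~\ref{lem:moment}.
\end{proof}

\subsection{Putting it Together}\label{sec:together}

Take a 2-sided-error data structure for grammar random access with $n\ge2BN$
and $L=B^N$, and apply it to the grammars of Lemma~\ref{lem:grammar}. The
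expected correlation of its answers with $s_y$ is at least $2/3-1/3$. We can
therefore fix its random string so that $\E_y\ip{a_y}{s_y}\ge1/3$. Taking
logarithms in Theorem~\ref{thm:bp}, with $\binom St\le S^t$, gives
\begin{equation}\label{eq:tradeoff}
 t\Big(\log S+\frac{w}{2k}\Big)\ \ge\ \frac N2\log\frac Bk-\log3
 \qquad\text{for every integer }k\ge1\ .
\end{equation}
The main theorem follows by substitution.

\begin{theorem}\label{thm:main}
The following hold for 2-sided-error data structures for grammar random access.
\begin{enumerate}
\item[(a)] For all $w$, $S$ and $n\ge32\lceil w/\log S\rceil$ there is a length
$L$ for which
\[ t\ \ge\ \frac{n}{256\,(w+\log S)}\qquad\text{and}\qquad
   t\ \ge\ \frac{\log L}{4\log S\cdot\log(16w)}\ . \]
\item[(b)] For every $n\ge32$ there is a length $L=2^{\Theta(\sqrt n\log n)}$
for which $w=\log L$ and $S=\poly(n)$ imply
\[ t=\Omega\Big(\frac{\sqrt n}{\log n}\Big)\qquad\text{and}\qquad
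   t=\Omega\Big(\frac{\log L}{(\log\log L)^2}\Big)\ . \]
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we take $B=16k$ and $L=B^N$, with $32kN\le n$. The right side
of~\eqref{eq:tradeoff} is then $2N-\log3\ge0.4N$.

For (a), let $k=\lceil w/\log S\rceil$ and $N=\lfloor n/(32k)\rfloor\ge1$. The
left side of~\eqref{eq:tradeoff} is at most $1.5\,t\log S$, so
$t\ge N/(4\log S)$. The first bound follows from $N\ge n/(64k)$ and
$k\log S\le w+\log S$. The second follows from $N=\log L/\log(16k)$ and
$k\le w$.

For (b), let $k=N$ be the largest power of two with $32N^2\le n$. Then
$N=\Theta(\sqrt n)$ and $w=\log L=N\log(16N)=\Theta(\sqrt n\log n)$. The left
side of~\eqref{eq:tradeoff} is $O(t\log n)$, which gives the first bound. The
second is the same bound, since $\log\log L=\Theta(\log n)$.
\end{proof}

This contains all of~\cite[Theorem~4]{cvy}. If $w=\omega(\log S)$, then
eventually $256(w+\log S)\le w^{(1+\eps)/(1-\eps)}$ and
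$4\log(16w)\le w^{\eps/(1-\eps)}$, so (a) gives~\eqref{eq:cvy}. The condition
on $n$ in (a) loses nothing: when it fails, the first bound is below $1$, and
so is the second for $L=2$. Part (b) gives $t\ge n^{1/2-\delta}$ and
$t\ge(\log L)^{1-\delta}$ for every constant $\delta>0$ and large $n$. Since
(a) does not assume $w=\omega(\log S)$, it also gives the bit-probe bound
$\Omega(n/\log n)$ for polynomial space~\cite[Theorem~3]{cvy}.

\section{Lower Bound for Less-Compressible Strings}\label{sec:less}

When $L=\poly(n)$ and $S\ge n$, inequality~\eqref{eq:tradeoff} gives only a
constant lower bound. To handle this case we follow Duyster and
Kociumaka~\cite{dk}: we concatenate $Q$ independent hard strings and ask one
query in each. As \patrascu\ and Thorup~\cite{pt} observed, the cells read by
$Q$ queries can be named together with about $\log(S/Q)$ bits per probe. For
parity strings the product of the answers is again a Blocked Parity query, so
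Theorem~\ref{thm:bp} applies as it stands, and no error reduction is needed.
We pass from products to individual answers in the manner of
Unger~\cite{unger}.

\begin{lemma}\label{lem:batch}
Let $k\le B$ and $Q\le S$ be positive integers. Suppose that a 2-sided-error
data structure stores any $Q$ tables $y^1,\ldots,y^Q\in\{\pm1\}^{N\times B}$
and returns $s_{y^q}[x]$ on query $(q,x)$, using $t\ge1$ probes. Then
\[ \frac N6\log\frac Bk\ \le\ 1+t\Big(\log\frac{eS}Q+\frac w{2k}\Big)\ . \]
\end{lemma}

\begin{proof}
Choose the tables independently and uniformly. Let $\alpha_q\in[0,1]$ be the
absolute value of the correlation between $s_{y^q}$ and the answers given to
the queries $(q,\cdot)$. Fix the random string so that
$\E\sum_q\alpha_q\ge Q/3$. Put $\lambda=(B/k)^{N/2}\ge1$ and
$R=(eS/Q)^{tQ}\,2^{tQw/(2k)}\ge1$. We claim that
\begin{equation}\label{eq:product}
 \E\prod_{q\in I}\alpha_q\ \le\ R\,\lambda^{-|I|}
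 \qquad\text{for every }I\subseteq[Q]\ .
\end{equation}
This is clear if $I$ is empty. Otherwise fix the tables outside $I$, and stack
those in $I$ into one table with $N|I|$ rows. Answer a $BP_{B,N|I|}$ query
$(x^q)_{q\in I}$ by running the queries $(q,x^q)$ and multiplying their
outputs. For a uniform query the $x^q$ are independent, so the correlation of
this answer with the correct one has absolute value $\prod_{q\in I}\alpha_q$.
Pad the memory to $tS$ cells and the number of probes to $tQ$. Since
$\binom{tS}{tQ}\le(eS/Q)^{tQ}$, Theorem~\ref{thm:bp} gives~\eqref{eq:product}
for each choice of the fixed tables, and hence on average.

By convexity, $\lambda^\alpha\le1-\alpha+\lambda\alpha\le1+\lambda\alpha$ for
$\alpha\in[0,1]$. With Jensen's inequality and~\eqref{eq:product} we get
\[ \lambda^{Q/3}\ \le\ \E\,\lambda^{\sum_q\alpha_q}
 \ \le\ \E\prod_{q=1}^Q(1+\lambda\alpha_q)
 \ =\ \sum_{I\subseteq[Q]}\lambda^{|I|}\,\E\prod_{q\in I}\alpha_q
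 \ \le\ 2^QR\ . \]
Take logarithms and divide by $Q$.
\end{proof}

\begin{theorem}\label{thm:less}
Let $\eta>0$ be a constant, and suppose that $12w^{1+\eta}\log L\le n<L$ and
$Sw\ge n$. Every 2-sided-error data structure for grammar random access has
\[ t=\Omega\left(\frac{\log(L/n)}
   {\log\big((S/n)\,w^{1+\eta}\log L\big)}\right). \]
In particular, $t=\Omega(\log n/\log\log n)$ when $L=\Theta(n^{1+\eps})$ for a
constant $\eps>0$, $w=\Theta(\log n)$ and $S=n\polylog n$.
\end{theorem}

\begin{proof}
Let $k=w$, $B=\lceil2w^{1+\eta}\rceil$, $N=\lceil\log_B(L/n)\rceil$ and
$Q=\lfloor n/(4BN)\rfloor$. We have $B\le3w^{1+\eta}$ and $1\le N\le\log L$.
Hence $4BN\le n$, and $n/(8BN)\le Q\le n/B\le S$.

The string $s_{y^1}\cdots s_{y^Q}$ has length $QB^N\le(n/B)(BL/n)=L$. If the
grammars of Lemma~\ref{lem:grammar} share their two character rules, it takes
$2+2QN(B-1)+(Q-1)\le2QBN\le n/2$ rules. Pad it with $+1$'s to length exactly
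$L$. By repeated doubling this takes at most $2\log L+1\le n/2$ further rules.
So Lemma~\ref{lem:batch} applies. Using $B/k\ge B^{\eta/(1+\eta)}$ and $t\ge1$,
we obtain
\[ \frac{\eta}{6(1+\eta)}\log\frac Ln\ \le\ \frac N6\log\frac Bk
 \ \le\ t\log\frac{8S}Q
 \ \le\ t\log\big(192\,(S/n)\,w^{1+\eta}\log L\big)\ . \]
The factor $192$ affects only the hidden constant, because
$(S/n)\,w^{1+\eta}\log L\ge\log L\ge2$.
\end{proof}

The special case is~\cite[Theorem~5]{cvy}. If
$Sw\ge n\log L\cdot(w\log L)^\eta$, as is assumed in~\cite{dk}, then the
denominator in Theorem~\ref{thm:less} is $O(\log\frac{Sw}{n\log L})$. This
recovers the randomized lower bound of~\cite{dk} for binary strings. That paper
also treats larger alphabets and nondeterministic queries, which we do not.

\section{Optimality}

As noted in~\cite{cvy}, a query can read the whole grammar with
$O(\lceil n\log n/w\rceil)$ probes. So for $w\ge\log S$, and with enough space
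to store the grammar, the first bound of Theorem~\ref{thm:main}(a) is tight up
to a factor $O(\log n)$. For $w=\log L$, the same paper gives a cell-probe data
structure with $O(n)$ cells and query time $O(\sqrt{n\log n})$.
Theorem~\ref{thm:main}(b) is within a factor $O(\log^{3/2}n)$ of this.

In terms of $L$, a different substitution is tight. Let $N$ be a large power of
two, and take $k=N$, $B=N^2$, $n=2N^3$ and $w=\log L=2N\log N$.
Then~\eqref{eq:tradeoff} reads $t\log(SN)\ge\frac14\log L-\log3$, so
$t=\Omega(\log L/\log\log L)$ for $S=\poly(n)$. Query time
$O(\log L/\log\log L)$ is achievable with $O(n\log^\eps L)$
words~\cite{bcpt,gjl}.

\section{Extensions and Variants}

\subsection{Small Advantage}

Theorem~\ref{thm:main} uses correctness only on average over $y$ and $x$. If
the average success probability is $(1+\gamma)/2$ with $\gamma>0$,
then~\eqref{eq:tradeoff} holds with $\log(1/\gamma)$ in place of $\log3$. The
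theorem therefore remains true for $\gamma=2^{-N}$, with $N$ as chosen in its
proof.

\subsection{Other Compression Schemes}

A string with a grammar of size $n$ has an LZ77 parse with $O(n)$
phrases~\cite{charikar}. Up to constant factors, our lower bounds thus hold
when $n$ bounds the number of LZ77 phrases. Chen, Verbin and Yu also extend
their result to BWT-based compression through a separate construction, which we
do not revisit.

\begin{thebibliography}{99}

\bibitem{aip} A.~Andoni, P.~Indyk and M.~\patrascu.
On the optimality of the dimensionality reduction method. FOCS 2006.

\bibitem{bcpt} D.~Belazzougui, P.~H. Cording, S.~J. Puglisi and Y.~Tabei.
Access, rank, and select in grammar-compressed strings. ESA 2015.

\bibitem{brw} A.~Ben-Aroya, O.~Regev and R.~de~Wolf.
A hypercontractive inequality for matrix-valued functions with applications to
quantum computing and LDCs. FOCS 2008.

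\bibitem{bille} P.~Bille, G.~M. Landau, R.~Raman, K.~Sadakane, S.~R. Satti and
O.~Weimann. Random access to grammar-compressed strings and trees.
\emph{SIAM J. Comput.} 44(3), 2015.

\bibitem{bonami} A.~Bonami. \'Etude des coefficients de Fourier des fonctions
de $L^p(G)$. \emph{Ann. Inst. Fourier} 20(2), 1970.

\bibitem{charikar} M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy,
M.~Prabhakaran, A.~Sahai and A.~Shelat. The smallest grammar problem.
\emph{IEEE Trans. Inf. Theory} 51(7), 2005.

\bibitem{cvy} S.~Chen, E.~Verbin and W.~Yu.
Data structure lower bounds on random access to grammar-compressed strings.
arXiv:1203.1080, 2012. Conference version by E.~Verbin and W.~Yu, CPM 2013.
Theorem numbers refer to the arXiv version.

\bibitem{dk} A.~Duyster and T.~Kociumaka.
Random access in grammar-compressed strings: optimal trade-offs in almost all
parameter regimes. arXiv:2602.10864, 2026.

\bibitem{gjl} M.~Ganardi, A.~Je\.z and M.~Lohrey.
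Balancing straight-line programs. \emph{J. ACM} 68(4), 2021.

\bibitem{keane} M.~Keane. Generalized Morse sequences.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 10, 1968.

\bibitem{mnsw} P.~B. Miltersen, N.~Nisan, S.~Safra and A.~Wigderson.
On data structures and asymmetric communication complexity.
\emph{J. Comput. Syst. Sci.} 57(1), 1998.

\bibitem{nr} S.~Natarajan Ramamoorthy and C.~Rashtchian.
Equivalence of systematic linear data structures and matrix rigidity.
ITCS 2020. arXiv:1910.11921.

\bibitem{patrascu} M.~\patrascu. Unifying the landscape of cell-probe lower
bounds. \emph{SIAM J. Comput.} 40(3), 2011. arXiv:1010.3783.

\bibitem{pt} M.~\patrascu\ and M.~Thorup.
Higher lower bounds for near-neighbor and further rich problems. FOCS 2006.

\bibitem{raz} R.~Raz. Extractors with weak random seeds. STOC 2005.

\bibitem{unger} F.~Unger. A probabilistic inequality with applications to
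threshold direct-product theorems. FOCS 2009.

\bibitem{wy} Y.~Wang and Y.~Yin. Certificates in data structures. ICALP 2014.

\bibitem{yao} A.~C. Yao. Should tables be sorted? \emph{J. ACM} 28(3), 1981.

\end{thebibliography}
\end{document}
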